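\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\BE}{\begin{equation}}
\newcommand{\EE}{\end{equation}}
\newcommand{\bE}{{\bm E}}
\newcommand{\bD}{{\bm D}}
\newcommand{\bH}{{\bm H}}
\newcommand{\bB}{{\bm B}}
\newcommand{\bk}{{\bm k}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\RE}{{\rm Re}\,}

\begin{document}

\begin{flushleft}
{\bf Comment on amphoteric refraction: sharp limits for arbitrary
crystals, stacks and waveguides}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Following the twinned-crystal experiment of Zhang {\it et al.}
\cite{Zhang}, Yau {\it et al.} \cite{Yau} showed that a single
uniaxial crystal refracts light both positively and negatively (see
also \cite{Liu,Biaggio}). They argued that, unlike a left-handed
material (LHM), the crystal refracts negatively only over a small
range of angles and cannot act as a superlens. The range was later
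optimized for an optic axis in the plane of incidence: from a medium
of index $n_i$, the best cut gives $n_i\sin\theta_i<|n_e-n_o|$
\cite{Luo,Chen}. These calculations concern one homogeneous crystal.
They do not apply to inhomogeneous media, which can carry backward
waves even when all their ingredients are isotropic
\cite{Clarricoats,Ibanescu}. Here we prove that the single-crystal
limit binds {\it every} lossless dielectric structure that is uniform,
or finely periodic, along the surface. For uniform structures we find
the exact set of possible phase and group velocities, and show that
the limit is at least halved when the ingredients are isotropic. We
also obtain sharp contrast thresholds for backward modes in open
waveguides, and a quantitative proof that superlensing is absent.

We consider a nonmagnetic medium whose permittivity
$\epsilon({\bm r})$ is a Hermitian tensor with eigenvalues between
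$n_-^2$ and $n_+^2$, where $0<n_-<n_+$. It may be biaxial, gyrotropic
and discontinuous. Put
\[
\Delta=n_+-n_-,\qquad \Sigma=n_++n_-,\qquad g=n_+n_- .
\]
Lengths are in units of $\lambda/2\pi$ and velocities in units of $c$,
so that $\nabla\times\bE=i\bH$, $\nabla\times\bH=-i\bD$ and
$\bD=\epsilon\bE$. Unless stated otherwise, $\epsilon$ is independent
of $x$. A mode is a nonzero solution proportional to $e^{ipx}$ that is
square integrable over the cross section, which may have perfectly
conducting walls, or is Bloch periodic across it with a real Bloch
vector. We write $\av{\cdot}$ for the integral over the cross section
or its unit cell. This covers crystals, periodic stacks,
two-dimensional photonic crystals and fibers. In refraction, $x$ lies
along the tangential wave vector and $p=n_i\sin\theta_i$; in a
waveguide, $p$ is the effective index. For real $p$ define
\[
P=\RE\av{(\bE^*\times\bH)_x},\quad N=\av{|\bH|^2},\quad v=P/N .
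\]
Then $v$ is the group velocity along $x$ if $\epsilon$ has no
dispersion, and has the same sign otherwise. Negative refraction, or a
backward wave, means $p>0>v$. Our results on refraction are as
follows.

{\bf (A)} Every mode with real $p$ satisfies
\BE
|p-gv|\le\Delta,\qquad |p+gv|\le\Sigma . \label{A}
\EE
Conversely, every point of this parallelogram (Fig.~1) is realized in
a suitably cut uniaxial crystal with indices $n_\pm$. In particular,
negative refraction requires $p<\Delta$.

{\bf (B)} Suppose that $x$ is everywhere a principal axis of
$\epsilon$, as it is for isotropic ingredients. Then every mode with
$p>0$ satisfies
\BE
v\ge\frac{2p-\Delta}{2g+\Delta p}, \label{B}
\EE
so negative refraction requires $p<\Delta/2$. Every mode with nonreal
$p^2$ satisfies $|\RE p|\le\Delta/2$. A biaxial crystal attains both
bounds, the first for all $0<p<n_+$.

{\bf (C)} Among waveguides with an isotropic cladding of index $n_-$,
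one with a backward guided mode ($p>n_-$, $v<0$) exists if and only if
$n_+>2n_-$. Among those with $x$ a principal axis, one exists if and
only if $n_+>3n_-$.

{\bf (D)} Let $\epsilon$ depend also on $x$, with period $\Lambda$,
and let there be no walls. A Bloch wave with $p\ge\Delta$ still has
$P\ge0$, provided that
\BE
\lambda/\Lambda\ge p+n_++\sqrt{n_-\Delta}. \label{D}
\EE

For the calcite of Ref.~\cite{Yau}, $n_-=1.4937$ and $n_+=1.6741$. The
formula given there for the $45^\circ$ cut allows negative refraction
from air up to $10.38^\circ$. By (A), no periodic stack of calcite
layers, whatever their thicknesses and orientations, can pass
$10.39^\circ$. For a guide made of silicon ($3.48$), silica ($1.44$)
and air, $\Delta/2=1.24$ lies below the index of silica. By (B), every
guided mode of a uniform silicon-on-silica wire is therefore forward,
whatever its cross section. Complex modes do occur in such wires
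\cite{ZhangLu}. The best bound on them that we know is Faghihifar's
$|\RE p|\le n_+/2$, proved for isotropic gratings \cite{Faghihifar}.
Statement (B) replaces $n_+$ by $n_+-n_-$, so that the bound vanishes
with the contrast.

Two facts take the place of the normal surface: (1) the Minkowski and
Abraham momenta of a mode measure $p$ and $v$; (2) $\bD$ cannot be far
from $g\bE$. The first is classical \cite{Haus,Loh}, and the second is
the estimate behind Kantorovich's inequality. Their combination is, to
our knowledge, new.

To derive the first fact, allow $p$ to be complex and let the
subscript $t$ denote components transverse to $x$. Maxwell's equations
give
\begin{align*}
\bD_t&=(p\bH_t+i\nabla_tH_x)\times\hat x,\\
\bH_t&=-(p\bE_t+i\nabla_tE_x)\times\hat x,
\end{align*}
together with $(\nabla\times\bE)_x=iH_x$, $(\nabla\times\bH)_x=-iD_x$
and $\nabla_t\cdot\bH_t=-ipH_x$. Put
$W_t=\av{\bE_t^*\cdot\bD_t}$, $W_x=\av{E_x^*D_x}$,
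$M_t=\av{|\bH_t|^2}$, $M_x=\av{|H_x|^2}$ and
$F=\av{(\bE^*\times\bH)_x}$. Multiply the first displayed equation by
$\bE_t^*$, the second by $\bH_t^*$, and the conjugate of the first by
$\bH_t\times\hat x$, and integrate by parts once in each product. All
the derivatives involved are square integrable by the equations
themselves, and the boundary terms vanish or cancel. We obtain
\begin{gather}
pF=W_t-M_x,\qquad pF^*=M_t-W_x^*, \label{flux}\\
\av{(\bD^*\times\bH)_x}=p^*M_t+pM_x . \label{mom}
\end{gather}
For real $p$, the right side of (\ref{mom}) is $pN$, and (\ref{flux})
gives
\BE
\av{\bE^*\cdot\bD}=N,\qquad \RE W_t+M_t=(1+pv)N. \label{real}
\EE

For the second fact, each eigenvalue $e$ of $\epsilon$ satisfies
\[
(e\mp g)^2-(n_+\mp n_-)^2e=(e-n_-^2)(e-n_+^2)\le0 .
\]
Hence, at every point,
\BE
|\bD\mp g\bE|^2\le(n_+\mp n_-)^2\,\bE^*\cdot\bD . \label{mat}
\EE
Now (\ref{mom}) shows that, for real $p$,
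\BE
(p\mp gv)N=\RE\av{[(\bD\mp g\bE)^*\times\bH]_x}. \label{key}
\EE
By the Schwarz inequality, (\ref{mat}) and (\ref{real}), the modulus
of the right side is at most $(n_+\mp n_-)N$. This proves (\ref{A}).

For the converse, take a uniaxial crystal with its optic axis in the
$xz$ plane. In the principal axes of that plane, the extraordinary
waves have
\[
\bk=(n_+\cos\tau,\,n_-\sin\tau),\quad
g{\bm v}=(n_-\cos\tau,\,n_+\sin\tau).
\]
If $\hat x=(\cos\psi,\sin\psi)$ in these axes, then
$p-gv=\Delta\cos(\tau+\psi)$ and $p+gv=\Sigma\cos(\tau-\psi)$. The
angles $\tau\pm\psi$ are independent, so the whole parallelogram is
covered. This completes (A).

Under the hypothesis of (B), $W_t$ and $W_x$ are real, and (\ref{mat})
holds for the transverse components alone. Only these enter
(\ref{key}). Therefore, by (\ref{real}),
\[
|p-gv|N\le\Delta\sqrt{W_tM_t}\le\tfrac12\Delta(1+pv)N,
\]
which gives (\ref{B}). For complex $p$, (\ref{flux}) shows that $pF$
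and $pF^*$ are both real, and so is their product $p^2|F|^2$. If $p^2$
is not real, then $F=0$ and $W_t=M_x$. We may then replace $\bD$ by
$\bD-g\bE$ in (\ref{mom}), and find
\[
|\RE p|\,(M_t+M_x)\le\Delta\sqrt{M_xM_t}.
\]
Thus $|\RE p|\le\Delta/2$.

To attain these bounds, put $\gamma=\Delta\sqrt g$ and take
$\epsilon_{xx}=\epsilon_{zz}=g$, $\epsilon_{yy}=g+\Delta^2$ and
$\epsilon_{yz}=\epsilon_{zy}=\gamma$, with the other entries zero. The
principal indices are $n_-$, $\sqrt g$ and $n_+$. Whenever
$p^2+q^2=g+\Delta p$, substitution shows that $\bk=(p,0,q)$ and
\[
\bE=(q,\,-\sqrt g,\,\Delta-p),\qquad \bH=(q\sqrt g,\,g,\,-p\sqrt g)
\]
form a plane wave. For $0<p<n_+$, $q$ is real and, per unit area,
$P=g(2p-\Delta)$ and $N=g(2g+\Delta p)$. This is equality in
(\ref{B}). For real $q>\Sigma/2$, the same wave has
$p=\Delta/2\pm i(q^2-\Sigma^2/4)^{1/2}$. This completes (B).

The necessity in (C) follows from $n_-<p<\Delta$ and $n_-<p<\Delta/2$
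respectively. For sufficiency we close the extremal waves into
whispering-gallery modes. In this construction the fiber radius is the
unit of length, the fields vary as $e^{i\beta x-i\omega t}$, and
$p=\beta/\omega$. The core tensor $\epsilon_0$ has constant components
in the frame $(\hat x,\hat\phi,\hat r)$. For the two cases we take
\[
\begin{pmatrix}g&-\gamma&0\\-\gamma&g+\Delta^2&0\\0&0&n_-^2\end{pmatrix},
\qquad
\begin{pmatrix}g&0&0\\0&g&i\gamma\\0&-i\gamma&g+\Delta^2\end{pmatrix}.
\]
Both have extreme eigenvalues $n_\pm^2$. The first is uniaxial with a
helical axis, and the second is gyrotropic. Let $\Omega(\alpha)$ be
the lowest frequency of a plane wave with $\bk=(\alpha,q,\xi)$ in the
constant medium $\epsilon_0$, over all $q\ge1$ and real $\xi$.

In the first medium the slower wave has
\[
g^2\omega^2=(\Delta q-\sqrt g\,\alpha)^2+gq^2+n_-^2\xi^2 .
\]
For $0<\alpha<\Delta/\sqrt g$ the minimum is at $q=1$, $\xi=0$. On
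this interval $\Omega$ decreases, while $\alpha/\Omega$ increases to
$\Delta$. In the second medium Fresnel's equation is
\[
(k^2-g\omega^2)\,(k^2+\Delta^2\xi^2/g-g\omega^2)
=\Delta^2\alpha^2\omega^2 .
\]
For $\alpha>0$ it implies
$g\omega^2+\Delta\alpha\omega\ge k^2\ge\alpha^2+1$, with equality for
the slower wave at $q=1$, $\xi=0$. Hence $\Omega^{-2}=g+\Delta p-p^2$
with $p=\alpha/\Omega$. Here $p$ increases with $\alpha$, and $\Omega$
decreases until $p=\Delta/2$. In either case the hypothesis of (C)
lets us choose $0<\alpha_1<\alpha_2$ in the decreasing range such that
\BE
\Omega(\alpha_2)<\Omega(\alpha_1)<\alpha_1/n_- . \label{drop}
\EE

Following Bamberger and Bonnet \cite{Bamberger}, consider the form
\[
{\cal A}[\bH]=\av{(\nabla\times\bH)^*\cdot\epsilon^{-1}\nabla\times\bH
+n_-^{-2}|\nabla\cdot\bH|^2}
\]
on fields whose cylindrical components are proportional to
$e^{i\beta x+i\ell\phi}$. Let $\omega_\ell(\beta)^2$ be the infimum of
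${\cal A}[\bH]/\av{|\bH|^2}$. We have
${\cal A}\ge n_+^{-2}\av{|\nabla\bH|^2}$ always, and
${\cal A}=n_-^{-2}\av{|\nabla\bH|^2}$ for fields supported outside the
core. The spectrum below $\beta^2/n_-^2$ is therefore discrete. Taking
the divergence of the eigenvalue equation and using
$-\nabla^2\ge\beta^2$ shows that its eigenfunctions have
$\nabla\cdot\bH=0$, so they are guided modes. We claim that
\BE
\lim_{\ell\to\infty}\omega_\ell(\ell\alpha)/\ell=\Omega(\alpha),
\qquad \alpha=\alpha_1,\alpha_2 . \label{lim}
\EE

Write $\bH=r^{-1/2}{\bm u}(r)e^{i\ell(\alpha x+\phi)}$. Away from the
axis, the curl and the divergence act on ${\bm u}$ as
$i\ell\bk\times{\bm u}$ and $i\ell\bk\cdot{\bm u}$, with
$\bk=(\alpha,1/r,-i\partial_r/\ell)$ and errors $O(|{\bm u}|)$. For the
upper bound, let ${\bm u}$ be a fixed bump in $1-\eta<r<1$ times the
polarization of the slower wave at $\bk=(\alpha,1,0)$. This gives
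$\limsup\omega_\ell/\ell\le\Omega+O(\eta)$.

For the lower bound, fix $\rho<\min(1,1/n_+\Omega)$ and a finite
smooth partition $\sum\chi_j(r)^2=1$. Let one $\chi_j$ be supported in
$r<\rho$, one in $r>1$, and the others in intervals of length $\eta$
within $(\rho/2,1+\eta)$. Since $\sum\chi_j\nabla\chi_j=0$, the sum
$\sum{\cal A}[\chi_j\bH]$ differs from ${\cal A}[\bH]$ by at most a
constant times $\av{|\bH|^2}$, uniformly in $\ell$. On the innermost
piece the Cartesian components have angular order at least $\ell-1$,
so the Rayleigh quotient is at least $(\ell-1)^2/(n_+\rho)^2$. On the
outermost piece it is at least $\ell^2\alpha^2/n_-^2$. Both exceed
$\ell^2\Omega^2$ for large $\ell$. On every other piece we use
$\epsilon^{-1}\ge\epsilon_0^{-1}$, drop the $O(|{\bm u}|)$ terms, and
freeze $1/r$ at a value $q\ge1$. The last two steps change the square
root of the quotient by $O(\ell\eta+1)$. A Fourier transform in $r$
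bounds the frozen quotient below by $\ell^2\Omega^2$, since the extra
longitudinal eigenvalue $k^2/n_-^2$ of the symbol is never the
smallest. Letting $\ell\to\infty$ and then $\eta\to0$ proves
(\ref{lim}).

Put $\beta_j=\ell\alpha_j$. For large $\ell$, (\ref{drop}) and
(\ref{lim}) give
$\omega_\ell(\beta_2)<\omega_\ell(\beta_1)<\beta_1/n_-$. The function
$\omega_\ell$ is continuous, so there is a last point $\beta_0$ of
$[\beta_1,\beta_2]$ at which it equals $\omega_\ell(\beta_1)$. On
$[\beta_0,\beta_2]$ it stays below $\beta/n_-$. There $\omega_\ell^2$
is an isolated eigenvalue of an analytic family, and hence is
piecewise analytic \cite{Kato}. Its net change is negative, so some
guided mode has $v=d\omega/d\beta<0$. This proves (C).

For (D) we return to the original units and expand the field in plane
waves, which have $k_x=p+j\lambda/\Lambda$ with integer $j$.
Inequality (\ref{mat}) says that
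\[
Q=|\bD|^2-(n_+^2+n_-^2)\RE\bE^*\cdot\bD+g^2|\bE|^2\le0 .
\]
By Parseval's theorem, the contributions $Q_\bk$ of the plane waves
have a nonpositive sum. Split each amplitude into parts $\bE_\|$ and
$\bE_\perp$, parallel and perpendicular to $\bk$. Then
$\bH=\bk\times\bE_\perp$ and $\bD=k^2\bE_\perp$, so that
\begin{align*}
Q_\bk&=g^2|\bE_\||^2+(k^2-n_-^2)(k^2-n_+^2)|\bE_\perp|^2,\\
P_\bk&\ge k_x|\bE_\perp|^2-(k^2-k_x^2)^{1/2}|\bE_\||\,|\bE_\perp| .
\end{align*}
Minimizing over $|\bE_\||$ gives
$Q_\bk+2g\Delta P_\bk\ge R|\bE_\perp|^2$, where
\[
R=(k^2-g-\Delta^2)^2+(g+\Delta k_x)^2-(g+\Delta^2)^2 .
\]
For $j\ge0$ we have $k_x\ge\Delta$, and so $R\ge0$. For $j<0$,
(\ref{D}) gives $f=-k_x\ge n_++\sqrt{n_-\Delta}$. Since
$k^2\ge f^2>g+\Delta^2$, $R$ is least at $k^2=f^2$, where it equals
$(f^2-n_-^2)(f^2-n_+^2)-2g\Delta f$. This is nonnegative, because
$(f-n_-)(f-n_+)\ge n_-\Delta$ and $(f+n_-)(f+n_+)\ge2n_+f$. Summing,
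$2g\Delta P\ge-\sum Q_\bk\ge0$, which is (D). No homogenization limit
is involved. A photonic crystal that refracts negatively at all angles
from air \cite{LuoPC} must thus have either $\Delta\ge1$ or a period
that violates (\ref{D}) at $p=1$.

We finally compare these media with LHMs. An LHM slab refocuses
propagating waves \cite{Veselago} and restores evanescent ones
\cite{Pendry}. Both abilities are limited here.

{\bf (E)} A reflectionless stack in air that acts as a Veselago lens
has numerical aperture at most $\Delta$, where $n_\pm$ refer to the
layers of the stack.

Indeed, suppose that a stack in $0<z<d$ transmits the wave $p$ without
reflection or change of polarization, and with phase $\Phi(p)$. The
tangential fields at $z=d$ are $e^{i\Phi}$ times those at $z=0$. The
interior field is thus a Bloch wave of the periodically repeated
stack, and (A) gives $P>0$ for $p>\Delta$. For two such waves, $p$ and
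$\tilde p$, the vector
${\bm V}=\tilde\bE^*\times\bH+\bE\times\tilde\bH^*$ has zero
divergence. Hence
\[
i(p-\tilde p)\int_0^dV_x\,dz
+\big(e^{i\Phi(p)-i\Phi(\tilde p)}-1\big)V_z(0)=0 .
\]
Letting $\tilde p\to p$ gives $\Phi'(p)=-P/S_z$, where
$S_z=\RE(\bE^*\times\bH)_z>0$. So $\Phi'<0$ for $p>\Delta$. A Veselago
lens has $\Phi={\rm const}-L\sqrt{1-p^2}$ with $L>0$, and so has
$\Phi'>0$. This proves (E).

{\bf (F)} Let $\epsilon(y,z)$ fill all space, let $p>n_+$, and let
\[
0\le\kappa<\kappa_0=(n_-/n_+)\sqrt{p^2-n_+^2}.
\]
A source polarization ${\bm\Pi}(y,z)e^{ipx}$ of compact support
generates a unique square-integrable field, and
\BE
\av{e^{2\kappa z}|\bE|^2}\le\sigma^{-2}\av{e^{2\kappa z}|{\bm\Pi}|^2},
\label{F}
\EE
where $\sigma>0$ depends only on $n_\pm$, $p$ and $\kappa$. The rate
$\kappa_0$ cannot be increased.

The proof uses the method of Combes and Thomas \cite{CT}; related
decay bounds for absorbing layers appear in Ref.~\cite{Abbe}. Choose
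$\sigma>0$ so small that $a=n_-^2-\sigma>0$ and $b=n_+^2+\sigma$
satisfy $\kappa^2\le(a/b)(p^2-b)$. Put $m=(a+b)/2$ and
$\delta=(b-a)/2$, so that $\|\epsilon-m\|\le\delta-\sigma$. Let
$\bk=\bk'+i\kappa'\hat z$, with $\bk'$ real, $k'_x=p$ and
$0\le\kappa'\le\kappa$, and write
$T\bE=-\bk\times(\bk\times\bE)$. We claim that
\BE
|T\bE-m\bE|\ge\delta|\bE| . \label{coer}
\EE
The map $T$ preserves the plane of $\bk'$ and $\hat z$, and also its
normal $\hat n$, so the two can be treated separately. Along $\hat n$,
$T=\bk\cdot\bk$ has real part at least $p^2-\kappa^2\ge b$, which
gives (\ref{coer}). In the plane, write $\bk\times\bE=h\hat n$ and
$\bD=T\bE$. With unconjugated products, $\bD\cdot\bE=h^2$ and
$\bD\cdot\bD=(\bk\cdot\bk)h^2$, while
$|\bD|^2=(k'^2+\kappa'^2)|h|^2$. Therefore
\[
|\bD|\,|m\bD-ab\bE|\ge[m(k'^2-\kappa'^2)-ab]\,|h|^2\ge\delta|\bD|^2,
\]
the last step being $ak'^2-b\kappa'^2\ge ab$. The identity
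\[
|m\bD-ab\bE|^2-\delta^2|\bD|^2=ab\,(|\bD-m\bE|^2-\delta^2|\bE|^2)
\]
now gives (\ref{coer}).

The Fourier multiplier $(T-m)^{-1}$ is thus analytic and bounded by
$1/\delta$ in the strip $0\le{\rm Im}\,k_z\le\kappa$. By the
Paley--Wiener theorem its norm is at most $1/\delta$, both with and
without the weight $e^{\kappa z}$. The field equation is
$(T-m)\bE=(\epsilon-m)\bE+{\bm\Pi}$. Its iteration contracts by the
factor $1-\sigma/\delta$ in both norms, which gives uniqueness and
(\ref{F}). In the crystal $\epsilon={\rm diag}(n_-^2,n_-^2,n_+^2)$,
the extraordinary wave with $k_y=0$ decays at exactly the rate
$\kappa_0$. This completes (F). Details with $p>n_+$ are therefore
lost exponentially with distance, uniformly over all such structures.

The thresholds in (A)--(C) and the rate in (F) are optimal in the
classes stated. We have not shown that those in (B) and (C) remain
optimal when only isotropic ingredients are allowed, and we do not
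claim that the period in (D) or the aperture in (E) is the best
possible.

\begin{thebibliography}{99}
\bibitem{Zhang} Y. Zhang, B. Fluegel, and A. Mascarenhas, Phys. Rev.
Lett. {\bf 91}, 157404 (2003).
\bibitem{Yau} H.-F. Yau, J.-P. Liu, B. Ke, C.-H. Kuo, and Z. Ye,
arXiv:cond-mat/0312125.
\bibitem{Liu} Z. Liu, Z. Lin, and S. T. Chui, Phys. Rev. B {\bf 69},
115402 (2004).
\bibitem{Biaggio} I. Biaggio, arXiv:cond-mat/0502308.
\bibitem{Luo} H. Luo, W. Hu, X. Yi, H. Liu, and J. Zhu,
arXiv:physics/0606063, Eq.~(11).
\bibitem{Chen} X. L. Chen {\it et al.}, Phys. Rev. B {\bf 72}, 113111
(2005).
\bibitem{Clarricoats} P. J. B. Clarricoats and R. A. Waldron, J.
Electron. Control {\bf 8}, 455 (1960).
\bibitem{Ibanescu} M. Ibanescu {\it et al.}, Phys. Rev. Lett.
{\bf 92}, 063903 (2004).
\bibitem{ZhangLu} N. Zhang and Y. Y. Lu, arXiv:2106.11462.
\bibitem{Faghihifar} E. Faghihifar, arXiv:2609.05052.
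\bibitem{Haus} H. A. Haus and H. Kogelnik, J. Opt. Soc. Am. {\bf 66},
320 (1976).
\bibitem{Loh} P.-R. Loh, A. Oskooi, M. Ibanescu, M. Skorobogatiy, and
S. G. Johnson, Phys. Rev. E {\bf 79}, 065601 (2009).
\bibitem{Bamberger} A. Bamberger and A. S. Bonnet, SIAM J. Math. Anal.
{\bf 21}, 1487 (1990).
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators}
(Springer, Berlin, 1976), Chap.~VII.
\bibitem{LuoPC} C. Luo, S. G. Johnson, J. D. Joannopoulos, and J. B.
Pendry, Phys. Rev. B {\bf 65}, 201104 (2002).
\bibitem{Veselago} V. G. Veselago, Sov. Phys. Usp. {\bf 10}, 509
(1968).
\bibitem{Pendry} J. B. Pendry, Phys. Rev. Lett. {\bf 85}, 3966 (2000).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34},
251 (1973).
\bibitem{Abbe} {\it A generalized Abbe theorem for optical
resolution}, arXiv:2612.13888.
\end{thebibliography}

\section*{Figure Captions}

\begin{center}
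\setlength{\unitlength}{0.8cm}
\begin{picture}(7.6,7.4)(-3.7,-3.6)
\put(-3.5,0){\vector(1,0){7.1}}
\put(0,-3.4){\vector(0,1){6.9}}
\put(3.45,-0.4){$p$}
\put(-0.7,3.3){$gv$}
\thicklines
\put(-1,-3){\line(1,1){4}}
\put(3,1){\line(-1,1){2}}
\put(1,3){\line(-1,-1){4}}
\put(-3,-1){\line(1,-1){2}}
\qbezier(0,-1)(1,0.333)(3,1)
\put(2,0){\circle*{0.14}}
\put(1,0){\circle*{0.14}}
\put(2.0,-0.5){$\Delta$}
\put(0.25,0.25){$\Delta/2$}
\end{picture}
\end{center}

\begin{description}

\item[Figure 1] Sketch of the allowed pairs $(p,gv)$, for $n_-=1$ and
$n_+=3$. The parallelogram is Eq.~(\ref{A}). Its corners are the plane
waves traveling along $\pm x$ in the two extreme isotropic media. The
curve is the lower bound (\ref{B}), valid when $x$ is a principal
axis. Negative refraction corresponds to the lower right quadrant, and
ends at $p=\Delta$ and $p=\Delta/2$ respectively.

\end{description}

\end{document}
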